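\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{\textsc{Theorem}}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}
\newtheorem*{theosn}{\textsc{Theorem}}
\theoremstyle{remark}
\newtheorem{remar}[de]{Remark}
\newtheorem{ex}[de]{Example}
\newtheorem{nota}[de]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\CI}{\mathscr{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Po}{\mathrm{Poin}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\wt}{\widetilde}

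\title[Solomon-Terao formula and lattice homology]{Solomon-Terao formula for subspace arrangements and the homology of the intersection lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the value at $x=1$ of the Solomon-Terao polynomial of the modules of multi-residues of every equidimensional complex subspace arrangement. It is given by the top Betti numbers of the lower intervals of the intersection lattice. This turns a conditional theorem of D.~Pol into an unconditional one and solves her problem of characterizing the arrangements which satisfy the generalized Solomon-Terao formula. In particular, all Cohen-Macaulay arrangements and all set-theoretic complete intersections satisfy it. The result is a special case of a formula for each $\Ext$ module of the differential forms on an arbitrary subspace arrangement. These formulas recover all the Betti numbers of the complement from Hilbert series.
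\end{abstract}

\maketitle

\section{Introduction}

The intersection lattice of a subspace arrangement, together with the dimensions of its elements, determines the characteristic polynomial and also the Betti numbers of the complement (see \cite{Bjo}, \cite{GM}). For hyperplane arrangements these two invariants are equivalent, and the formula of Solomon and Terao expresses them through the Hilbert series of the modules of logarithmic forms (see \cite{ST}, \cite[Theorem 4.136]{OT}). In higher codimension they are no longer equivalent. We show here how to obtain both of them from Hilbert series, for every arrangement.

\medskip

Let $\X$ be a central subspace arrangement in $V=\C^\ell$, with intersection lattice $L$ and characteristic polynomial $\chi(\X,t)$. Put $S=\C[x_1,\ldots,x_\ell]$ and $L^+=L\setminus\{V\}$. For $Y\in L$, let $\X_Y$ consist of the members of $\X$ containing $Y$. To a finite sequence $M^\bullet$ of finitely generated graded $S$-modules, with Hilbert series $\Po(M^q,x)$, one attaches
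$$\Psi(M^\bullet,x,t)=\sum_q\Po(M^q,x)\,(t(1-x)-1)^q .$$

When $\X$ is equidimensional, Pol \cite{Pol} applies this construction to the modules of multi-residues $\R_\X^\bullet$ of Aleksandrov and Tsikh (\cite{AT}, \cite{Ale}), and studies the \emph{generalized Solomon-Terao formula}
\begin{equation}\label{eq:ST}
\chi(\X,t)=t^\ell-\Psi(\R_\X^\bullet,1,t).
\end{equation}
Her main result \cite[Theorem 4.2]{Pol} is that \eqref{eq:ST} holds for all the $\X_Y$, provided that
\begin{equation}\label{eq:hyp}
\Psi(\R_{\X_Y}^\bullet,1,1)=1\quad\text{for every }Y\in L^+.
\end{equation}
She verifies \eqref{eq:hyp} for line arrangements, finds that \eqref{eq:ST} fails for two transverse planes in $\C^4$, and asks which arrangements satisfy \eqref{eq:ST}. We are not aware of later work on this question. In particular, it does not seem to have been known whether \eqref{eq:ST} holds for all complete intersections, or whether its right hand side is a combinatorial invariant.

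\medskip

For $Y\in L^+$, let $c(Y)$ be the codimension of $Y$, and let $\beta_j(Y)$ be the $j$-th reduced Betti number of the open interval $(V,Y)$ of $L$. Let $\Omega^p$ and $\Omega^p_\X$ be the modules of K\"ahler $p$-forms on $V$ and on $\X$, and put
$$\E_r^q=\Ext^r_S(\Omega_\X^{\ell-q},\Omega^\ell),\qquad 0\leqslant q\leqslant\ell .$$
If $\X$ is equidimensional of codimension $k$, then $\E_k^q$ is $\R_\X^{q-k}$ up to a shift of the grading. We prove the following (see theorems~\ref{theo:main} and~\ref{theo:res} and corollaries~\ref{cor:char} and~\ref{cor:cm}).

\begin{theosn}
For every subspace arrangement $\X$ in $\C^\ell$ and every $r\geqslant1$, we have $\Psi(\E_r^\bullet,x,t)\in\Z[x^{-1},t]$ and
$$\Psi(\E_r^\bullet,1,t)=\sum_{Y\in L^+}(-1)^{c(Y)}\beta_{c(Y)-r-1}(Y)\,t^{\dim Y}.$$
If $\X$ is equidimensional of codimension $k$, then
$$\chi(\X,t)=t^\ell-\Psi(\R_\X^\bullet,1,t)+\sum_{Y\in L^+}\delta(Y)\,t^{\dim Y},\qquad\text{where}\quad\delta(Y)=\sum_{j\leqslant c(Y)-k-2}(-1)^j\beta_j(Y).$$
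Hypothesis \eqref{eq:hyp} is equivalent to the vanishing of all the $\delta(Y)$. It is satisfied if $\X$ is Cohen-Macaulay or a set-theoretic complete intersection.
\end{theosn}

The characteristic polynomial only sees the alternating sum over $r$ of the first formula. Knowing each term separately also gives the Poincar\'e polynomial of the complement (corollary~\ref{cor:betti}):
$$\pi(V\setminus\X,z)=1+(-z)^\ell\sum_{r\geqslant1}z^{r-1}\,\Psi(\E_r^\bullet,1,-1/z).$$
We in fact determine the $\Psi$-functions modulo $(x-1)(t-1)$. This is optimal, since they are not combinatorial modulo any smaller ideal (remark~\ref{rem:optimal}).

\medskip

Several ingredients come from earlier work. \`Alvarez Montaner, Garc\'ia L\'opez and Zarzuela \cite{AGZ} showed that the numbers $\beta_{c(Y)-r-1}(Y)$ are the multiplicities in a filtration of the $r$-th local cohomology module of $S$ supported on $\X$. We borrow from them the use of Roos complexes and a degeneration argument based on associated primes. Cohomology of local functors on an intersection lattice was studied by Yuzvinsky \cite{Yuz}, and complexes built from subarrangements are used by Derksen \cite{Der} to study Hilbert series. For the coordinate ring, decompositions of Hochster type related to our proposition~\ref{prop:filtration} are obtained under additional hypotheses in \cite{BBR}, \cite{ABZ} and \cite{CT}. Discarding nonzero weights by means of the Euler vector field is classical; see \cite{Bat} for its use on local cohomology of logarithmic forms.

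\medskip

Section~\ref{sec:def} fixes the notation and identifies the multi-residues with an $\Ext$ module. In section~\ref{sec:psi} we filter each $\E_r^q$ by shifted coordinate rings of elements of $L^+$ and deduce an exact expression for its $\Psi$-function. The main theorem and its consequences are proved in section~\ref{sec:main}. Section~\ref{sec:ex} contains examples. There we also show that the formula for multi-residues remains true in characteristic at least $|\X|$, and that it fails in characteristic $2$.

\section{Definitions}\label{sec:def}

\subsection{Intersection lattice and characteristic polynomial}

A \emph{subspace arrangement} is a set $\X=\{\X_1,\ldots,\X_s\}$ of $s\geqslant1$ proper linear subspaces of $V$, none of which contains another. The same letter denotes their union, with radical ideal $\I_\X$ and coordinate ring $\co_\X=S/\I_\X$. The lattice $L=L(\X)$ consists of the intersections of members of $\X$, called \emph{flats}, ordered by reverse inclusion. Its least element is $V$. We have $L(\X_Y)=[V,Y]$, and we put $\X_V=\emptyset$. The characteristic polynomial is $\chi(\X,t)=\sum_{Y\in L}\mu(V,Y)t^{\dim Y}$, where $\mu$ is the M\"obius function. It satisfies $\chi(\X,1)=0$.

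\begin{nota}
For $Y\in L^+$, let $\beta_j(Y)$ be the dimension of the $j$-th reduced cohomology group, with coefficients in $\C$, of the order complex of $(V,Y)$. If this interval is empty, then $\beta_{-1}(Y)=1$. We put
$$m_r(Y)=\beta_{c(Y)-r-1}(Y).$$
\end{nota}

If all members of $\X$ have codimension at least $k$, a chain in $(V,Y)$ has at most $c(Y)-k$ elements, so $m_r(Y)=0$ for $r<k$. By P.~Hall's theorem, $\mu(V,Y)$ is the reduced Euler characteristic of $(V,Y)$, that is,
\begin{equation}\label{eq:hall}
\mu(V,Y)=\sum_{r\geqslant1}(-1)^{c(Y)-r-1}m_r(Y).
\end{equation}

The next statement is needed only in subsection~\ref{sub:betti}.

\begin{theo}[{\cite[III.1.3, Theorem A]{GM}, \cite[Corollary 1.3]{AGZ}}]\label{theo:known}\
\begin{enumerate}[a)]
\item We have $\dim\wt H^i(V\setminus\X;\C)=\sum_{Y\in L^+}m_{i+1-c(Y)}(Y)$. If the members of $\X$ are defined over $\mathbb R$, then $\dim\wt H^i(\mathbb R^\ell\setminus\X;\C)=\sum_{Y\in L^+}m_{i+1}(Y)$.
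\item The module $H^r_{\I_\X}(S)$ has a finite filtration whose quotients are the modules $H^{c(Y)}_{\I_Y}(S)$, $Y\in L^+$, each occurring $m_r(Y)$ times.
\end{enumerate}
\end{theo}

\subsection{Differential forms on an arrangement}\label{sub:forms}

Let $\Omega^\bullet[U]$ be the algebra of polynomial forms on a vector space $U$, and $\Omega^\bullet=\Omega^\bullet[V]$. As in \cite{Pol}, Hilbert series refer to the polynomial degree, for which $\deg x_i=1$ and $\deg\dd x_i=0$. A $p$-form of degree $e$ has \emph{weight} $e+p$. Let $\iota$ be the contraction with the Euler vector field. Both $\dd$ and $\iota$ preserve the weight, and Cartan's formula reads
\begin{equation}\label{eq:cartan}
\dd\iota+\iota\dd=w\cdot\mathrm{id}\quad\text{in weight }w.
\end{equation}

\begin{de}
The K\"ahler forms and the reduced forms on $\X$ are
$$\Omega^p_\X=\frac{\Omega^p}{\I_\X\Omega^p+\dd\I_\X\wedge\Omega^{p-1}},\qquad\wt\Omega^p_\X=\mathrm{im}\Big(\Omega^p\to\bigoplus_{i=1}^s\Omega^p[\X_i]\Big).$$
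We write $A^\bullet_\X$ for either of these two constructions, with $A^\bullet_\emptyset=0$, and we put
$$\E^q_r=\Ext^r_S(A_\X^{\ell-q},\Omega^\ell),\qquad 0\leqslant q\leqslant\ell.$$
\end{de}

All our results hold for both choices of $A$. Note that $\Omega^\ell\simeq S$ as a graded module. A subarrangement $\X'\subseteq\X$ gives a surjective restriction map $A^\bullet_\X\to A^\bullet_{\X'}$.

\begin{lem}\label{lem:forms}\
\begin{enumerate}[a)]
\item The operators $\dd$ and $\iota$ act on $A_\X^\bullet$ and commute with restriction. The part of weight $0$ of $A_\X^\bullet$ is $\C\cdot1$.
\item If $\X'\subseteq\X$ contains all the members of $\X$ passing through a point $a\in V$, then $A^p_\X\to A^p_{\X'}$ becomes an isomorphism after localization at $a$.
\item If $V=V'\times Y$ and $\X=\X'\times Y$, then $A^p_\X=\bigoplus_bA^b_{\X'}\otimes_\C\Omega^{p-b}[Y]$, compatibly with restriction.
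\end{enumerate}
\end{lem}

\begin{proof}
a) The ideal generated by $\I_\X$ and $\dd\I_\X$ is stable under $\dd$. It is stable under $\iota$ because $\iota\dd f=(\deg f)f$ for homogeneous $f$. For reduced forms, $\dd$ and $\iota$ commute with pullback to a linear subspace. The only forms of weight $0$ are the constants.

b) The ideals $\I_\X$ and $\I_{\X'}$ have the same localization at $a$, and $\Omega^p[\X_i]$ localizes to zero if $a\notin\X_i$.

c) We have $\Omega^\bullet=\Omega^\bullet[V']\otimes_\C\Omega^\bullet[Y]$. For K\"ahler forms, use $\I_\X=\I_{\X'}S$. For reduced forms, use that $-\otimes_\C\Omega^\bullet[Y]$ commutes with images.
\end{proof}

\subsection{Multi-residues}

Suppose that $\X$ is equidimensional of codimension $k$. By \cite[Proposition 2.3]{Pol}, it lies in a reduced complete intersection $\CI$ defined by a homogeneous regular sequence $h_1,\ldots,h_k$. With $h=h_1\cdots h_k$, the multi-logarithmic $q$-forms are the elements $\omega\in\frac1h\Omega^q$ such that
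\begin{equation}\label{eq:log}
\I_\X\,\omega\subseteq\tfrac1h\I_\CI\Omega^q\qquad\text{and}\qquad\dd\I_\X\wedge\omega\subseteq\tfrac1h\I_\CI\Omega^{q+1}.
\end{equation}
They form a module $\Omega^q(\log\X/\CI)$. The multi-residue map sends it onto $\R_\X^{q-k}$, has kernel $\frac1h\I_\CI\Omega^q$, and raises the degree by $k$ (see \cite[\S10]{Ale}, \cite[\S2]{Pol}). Thus
$$\R_\X^{q-k}\simeq\Big(\Omega^q(\log\X/\CI)\Big/\tfrac1h\I_\CI\Omega^q\Big)(-k),$$
which the reader may take as the definition.

\begin{nota}
We put $u=t(1-x)-1$ and $v=u/x=(t-1)x^{-1}-t$. Then
$$1+v=(x^{-1}-1)(t-1).$$
The sign $\equiv$ denotes congruence modulo $(x-1)(t-1)$ in $\Z[x,x^{-1},t]$. In particular $v\equiv-1$.
\end{nota}

The following lemma is a graded form of the known identification of multi-residues with regular meromorphic forms (see \cite[\S10]{Ale}).

\begin{lem}\label{lem:res}
We have $\R_\X^{q-k}\simeq\E_k^q(-k)$, and this module is zero for $q<k$. Consequently $\Psi(\E_k^\bullet,x,t)=v^k\,\Psi(\R_\X^\bullet,x,t)$.
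\end{lem}

\begin{proof}
Recall that $\Ext^i_S(M,S)=0$ when $i$ is less than the codimension of the support of $M$. The kernel of $\Omega^p_\X\to\wt\Omega^p_\X$ is supported on the singular locus of $\X$, which has codimension greater than $k$. So $\E^q_k$ does not depend on the choice of $A$. It vanishes for $q<k$ because $\wt\Omega_\X^{\ell-q}=0$.

Put $N=\frac1h\Omega^\ell/\frac1h\I_\CI\Omega^\ell\simeq(S/\I_\CI)(\deg h)$. Since $\I_\CI$ annihilates $\Omega_\X^{\ell-q}$, Rees' lemma \cite[Lemma 1.2.4]{BH} gives a graded isomorphism $\E^q_k\simeq\Hom_S(\Omega^{\ell-q}_\X,N)$. The exterior product identifies $\Hom_S(\Omega^{\ell-q},N)$ with $\frac1h\Omega^q/\frac1h\I_\CI\Omega^q$. Under this identification, the class of $\omega$ vanishes on $\I_\X\Omega^{\ell-q}+\dd\I_\X\wedge\Omega^{\ell-q-1}$ exactly when \eqref{eq:log} holds.
\end{proof}

\section{Structure of the $\Psi$-function}\label{sec:psi}

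In this section $\X$ is an arbitrary subspace arrangement. For a flat $Z$ we abbreviate $A^p_{\X_Z}$ to $A^p(Z)$. There is a restriction map $A^p(Z)\to A^p(Z')$ whenever $Z\geqslant Z'$.

\subsection{A complex attached to a flat}

Fix $p$. For $Q\subseteq L^+$, the Roos complex $C(Q)$ has terms
$$C^j(Q)=\bigoplus_{\substack{Z_0>\dots>Z_j\\ Z_0,\ldots,Z_j\in Q}}A^p(Z_j)\qquad(j\geqslant0)$$
and differential
$$(\partial f)(Z_0,\ldots,Z_{j+1})=\sum_{i=0}^{j+1}(-1)^if(Z_0,\ldots,\widehat{Z_i},\ldots,Z_{j+1}),$$
where the last summand is restricted to $A^p(Z_{j+1})$. It is a bounded complex of finitely generated graded $S$-modules. For $Q'\subseteq Q$ there is a projection $C(Q)\to C(Q')$.

\begin{de}
For $Y\in L^+$, we denote by $K_Y=K_Y^{\bullet,p}$ the kernel of the projection $C((V,Y])\to C((V,Y))$. Thus
$$K_Y^{j,p}=\bigoplus_{Y=Z_0>Z_1>\dots>Z_j>V}A^p(Z_j).$$
\end{de}

If $Q$ is a lower set of $L^+$ and $Y$ is maximal in $Q$, we have an exact sequence of complexes
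\begin{equation}\label{eq:step}
0\to K_Y\to C(Q)\to C(Q\setminus\{Y\})\to0 .
\end{equation}

\begin{lem}\label{lem:roos}
For $Y\in L$, the restriction maps define a quasi-isomorphism $A^p(Y)\to C((V,Y])$. In particular $A^p_\X$ is quasi-isomorphic to $C(L^+)$.
\end{lem}

\begin{proof}
Both sides vanish if $Y=V$. Otherwise, put $\sigma f=f(Y)\in A^p(Y)$ for $f\in C^0$. For $f\in C^j$ with $j\geqslant1$, put $(\sigma f)(Z_0,\ldots,Z_{j-1})=f(Y,Z_0,\ldots,Z_{j-1})$ if $Z_0\neq Y$, and $0$ if $Z_0=Y$. Then $\partial\sigma+\sigma\partial$ is the identity of the augmented complex.
\end{proof}

\begin{lem}\label{lem:support}
The cohomology of $K_Y$ is supported on $Y$.
\end{lem}

\begin{proof}
We use induction on $Y\in L^+$. Let $a\in V\setminus Y$, and let $U$ be the intersection of the members of $\X_Y$ containing $a$, with $U=V$ if there are none. Then $U<Y$. Localize at $a$ the two projections
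$$C((V,Y])\longrightarrow C((V,Y))\longrightarrow C((V,U]).$$
Their composite is a quasi-isomorphism by lemmas~\ref{lem:forms}\,b) and~\ref{lem:roos}.

By \eqref{eq:step}, the second projection is a composite of surjections whose kernels are the $K_Z$ with $Z<Y$ and $Z\not\leqslant U$. Such a flat $Z$ does not contain $a$. Otherwise every member of $\X_Z$ would be a member of $\X_Y$ containing $a$, and we would have $Z\supseteq U$. By induction these $K_Z$ are acyclic at $a$, so the second projection is a quasi-isomorphism at $a$. Therefore so is the first, and its kernel $K_Y$ is acyclic at $a$.
\end{proof}

\begin{nota}\label{nota:W}
For $Y\in L^+$, choose a decomposition $V=V'\times Y$. Then $\X_Y=\X'\times Y$ for an arrangement $\X'$ in $V'\simeq V/Y$, which we call the \emph{transversal arrangement}. Its lattice is isomorphic to $[V,Y]$, and its greatest flat is $\{0\}$. Let $K'^{\bullet,b}$ be the complex attached to this flat of $\X'$ and to forms of degree $b$. We put
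$$W_Y^{j,b}=H^j(K'^{\bullet,b}),$$
and we denote by $W^{j,b}_{Y,w}$ its part of weight $w$, which has polynomial degree $w-b$.
\end{nota}

By lemma~\ref{lem:support}, $W_Y^{j,b}$ is a finitely generated $\C[V']$-module supported at the origin, so it is finite dimensional. The space $W^{j,b}_{Y,w}$ is zero unless $0\leqslant b\leqslant\min(w,c(Y))$. Lemma~\ref{lem:forms}\,c) gives
\begin{equation}\label{eq:product}
H^j(K_Y^{\bullet,p})=\bigoplus_bW_Y^{j,b}\otimes_\C\Omega^{p-b}[Y].
\end{equation}

The dimensions of the $W_{Y,w}^{j,b}$ are not combinatorial in general. The next lemma contains what we need to know about them.

\begin{lem}\label{lem:weights}
Let $Y\in L^+$ and $j\in\Z$.
\begin{enumerate}[a)]
\item We have $\dim W^{j,0}_{Y,0}=\beta_{j-1}(Y)$, and $W^{j,b}_{Y,0}=0$ for $b>0$.
\item For $w>0$, the complex $0\to W^{j,0}_{Y,w}\xrightarrow{\dd}W^{j,1}_{Y,w}\xrightarrow{\dd}\cdots\xrightarrow{\dd}W^{j,c(Y)}_{Y,w}\to0$ is exact.
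\end{enumerate}
\end{lem}

\begin{proof}
By lemma~\ref{lem:forms}\,a), the part of weight $0$ of $K'^{j,b}$ vanishes for $b>0$. For $b=0$ it has one copy of $\C$ for each chain with $j$ elements in $(V,Y)$, the empty chain included. Up to the sign of the differential, this is the augmented cochain complex of the order complex of $(V,Y)$, shifted by one. This proves a).

The operators $\dd$ and $\iota$ of $V'$ act on each summand of $K'^{j,\bullet}$ and commute with $\partial$. Hence they act on $W_Y^{j,\bullet}$, where they still satisfy \eqref{eq:cartan}. In weight $w>0$, the map $\iota/w$ is a contracting homotopy.
\end{proof}

\subsection{Decomposition}

\begin{prop}\label{prop:filtration}
For all $p$ and $r$, the module $\Ext^r_S(A^p_\X,S)$ has a finite filtration by graded submodules whose quotients are as follows: each triple $(Y,b,w)$ with $Y\in L^+$ contributes
$$\binom{\dim Y}{p-b}\dim W^{c(Y)-r,\,b}_{Y,w}\quad\text{copies of}\quad(S/\I_Y)(c(Y)+w-b).$$
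\end{prop}

\begin{proof}
For a bounded complex $K$, write $\Ext^r_S(K,S)=H^r(\mathrm{RHom}_S(K,S))$.

We first treat one flat $Y$, of codimension $c$. By the Koszul complex, $\Ext^i_S((S/\I_Y)(-e),S)$ is zero for $i\neq c$ and is $(S/\I_Y)(c+e)$ for $i=c$. Choose graded composition series of the $W_Y^{j,b}$. By \eqref{eq:product} they give a filtration of $H^j(K_Y)$, to which each pair $(b,w)$ contributes $\binom{\dim Y}{p-b}\dim W^{j,b}_{Y,w}$ copies of $(S/\I_Y)(b-w)$. Hence $\Ext^i_S(H^j(K_Y),S)=0$ for $i\neq c$. The spectral sequence $\Ext^i_S(H^j(K_Y),S)\Rightarrow\Ext_S^{i-j}(K_Y,S)$ therefore has a single column, and
$$\Ext^r_S(K_Y,S)\simeq\Ext^c_S(H^{c-r}(K_Y),S).$$
This module has a filtration with exactly the quotients attributed to $Y$ in the statement. In particular it has no associated prime other than $\I_Y$.

Now list $L^+$ as $Y_1,\ldots,Y_n$ with $\dim Y_1\geqslant\dots\geqslant\dim Y_n$. Each $Q_i=\{Y_1,\ldots,Y_i\}$ is a lower set in which $Y_i$ is maximal. Put $G_i^r=\Ext^r_S(C(Q_i),S)$. Then $G_0^r=0$, and $G^r_n=\Ext^r_S(A_\X^p,S)$ by lemma~\ref{lem:roos}. From \eqref{eq:step} we get a long exact sequence
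$$\cdots\to G^r_{i-1}\to G^r_i\to\Ext^r_S(K_{Y_i},S)\xrightarrow{\ \theta_i^r\ }G^{r+1}_{i-1}\to\cdots$$
It suffices to show that all the maps $\theta^r_i$ vanish, which we do by induction on $i$. If they vanish for smaller indices, the associated primes of $G^{r+1}_{i-1}$ are among $\I_{Y_1},\ldots,\I_{Y_{i-1}}$. The image of $\theta_i^r$ is a submodule of $G^{r+1}_{i-1}$ supported on $Y_i$. If it were nonzero, one of its associated primes would give an index $i'<i$ with $Y_{i'}\subseteq Y_i$. This is impossible, since $Y_{i'}\neq Y_i$ and $\dim Y_{i'}\geqslant\dim Y_i$.
\end{proof}

\subsection{Polynomial expression}

\begin{prop}\label{prop:psi}
For all $r$ we have
$$\Psi(\E_r^\bullet,x,t)=\sum_{Y\in L^+}t^{\dim Y}\sum_{b,w}\dim W_{Y,w}^{c(Y)-r,\,b}\;x^{-w}\,v^{c(Y)-b}\ \in\ \Z[x^{-1},t].$$
\end{prop}

\begin{proof}
Apply proposition~\ref{prop:filtration} with $p=\ell-q$. Fix $(Y,b,w)$, and put $c=c(Y)$ and $y=\dim Y$. The contribution of this triple to $\Psi(\E_r^\bullet,x,t)$ is $\dim W^{c-r,b}_{Y,w}$ times
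$$\frac{x^{b-c-w}}{(1-x)^y}\sum_q\binom{y}{\ell-q-b}u^q=x^{b-c-w}\,u^{c-b}\,\frac{(1+u)^y}{(1-x)^y}=x^{-w}v^{c-b}t^y,$$
because $1+u=t(1-x)$.
\end{proof}

\begin{prop}\label{prop:psi:res}
Let $\X$ consist of $s$ subspaces of codimension $k$. Then
\begin{equation}\label{eq:psi:res}
\Psi(\R_\X^\bullet,x,t)=\sum_{Y\in L^+}t^{\dim Y}\sum_{b,w}\dim W_{Y,w}^{c(Y)-k,\,b}\;x^{-w}\,v^{c(Y)-k-b},
\end{equation}
and every nonzero term satisfies $0\leqslant c(Y)-k-b\leqslant s-1-w$. In particular $\Psi(\R_\X^\bullet,x,t)$ lies in $\Z[x^{-1},t]$ and has degree at most $s-1$ in $x^{-1}$.
\end{prop}

\begin{proof}
The formula follows from lemma~\ref{lem:res} and proposition~\ref{prop:psi}. Suppose that $W^{c-k,b}_{Y,w}\neq0$, where $c=c(Y)$. Let $\X'$ be the transversal arrangement and $S'=\C[V']$. By proposition~\ref{prop:filtration} applied to $\X'$, the module $\Ext^k_{S'}(A^b_{\X'},S')$ is nonzero in degree $b-c-w$. Lemma~\ref{lem:res} then gives $c-b\geqslant k$.

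The module $A^b_{\X'}$ is a graded quotient of a direct sum of copies of $\co_{\X'}$, and the kernel is supported in codimension at least $k$. So $\Ext^k_{S'}(A^b_{\X'},S')$ embeds in a direct sum of copies of $\Ext^k_{S'}(\co_{\X'},S')$. By the theorem of Derksen and Sidman \cite{DS}, an intersection of at most $s$ ideals generated by linear forms has Castelnuovo-Mumford regularity at most $s$. Hence the $k$-th module in the minimal free resolution of $\co_{\X'}$ is generated in degrees at most $s+k-1$. This gives $c+w-b\leqslant s+k-1$.
\end{proof}

\section{Solomon-Terao formula for arbitrary subspace arrangements}\label{sec:main}

\subsection{Statement of the main theorems}

\begin{theo}\label{theo:main}
Let $\X$ be any subspace arrangement in $\C^\ell$ and let $r\geqslant1$. There are polynomials $N_{r,Y}$ in two variables with nonnegative integer coefficients, depending only on $r$ and on the transversal arrangement at $Y$, such that
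$$\Psi(\E_r^\bullet,x,t)=\sum_{Y\in L^+}t^{\dim Y}\Big(m_r(Y)\,v^{c(Y)}+(1+v)\,x^{-1}N_{r,Y}(x^{-1},v)\Big).$$
In particular,
\begin{equation}\label{eq:main}
\Psi(\E_r^\bullet,x,t)\equiv\sum_{Y\in L^+}(-1)^{c(Y)}m_r(Y)\,t^{\dim Y}.
\end{equation}
\end{theo}

\begin{theo}\label{theo:res}
Let $\X$ be equidimensional of codimension $k$. Then
\begin{equation}\label{eq:res}
\Psi(\R_\X^\bullet,x,t)\equiv\sum_{Y\in L^+}(-1)^{c(Y)-k}m_k(Y)\,t^{\dim Y}.
\end{equation}
With $\delta(Y)=\sum_{j\leqslant c(Y)-k-2}(-1)^j\beta_j(Y)$, we have
\begin{equation}\label{eq:defect}
\chi(\X,t)=t^\ell-\Psi(\R_\X^\bullet,1,t)+\sum_{Y\in L^+}\delta(Y)\,t^{\dim Y}.
\end{equation}
\end{theo}

\subsection{Proof of theorems~\ref{theo:main} and~\ref{theo:res}}

In the sum of proposition~\ref{prop:psi}, fix $Y$ and put $c=c(Y)$. By lemma~\ref{lem:weights}\,a), the weight $w=0$ contributes $\beta_{c-r-1}(Y)v^c=m_r(Y)v^c$.

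For $w>0$, let $\rho_{b,w}$ be the rank of $\dd:W^{c-r,b}_{Y,w}\to W^{c-r,b+1}_{Y,w}$. It is zero unless $0\leqslant b\leqslant c-1$. By lemma~\ref{lem:weights}\,b), $\dim W^{c-r,b}_{Y,w}=\rho_{b-1,w}+\rho_{b,w}$, so that
$$\sum_b\dim W^{c-r,b}_{Y,w}\,v^{c-b}=(1+v)\sum_{b=0}^{c-1}\rho_{b,w}\,v^{c-b-1}.$$
This proves the first formula of theorem~\ref{theo:main}, with $N_{r,Y}(x^{-1},v)=\sum_{w>0}\sum_b\rho_{b,w}\,x^{1-w}v^{c-b-1}$. Since $v\equiv-1$, we obtain \eqref{eq:main}.

Now let $\X$ be equidimensional of codimension $k$. By proposition~\ref{prop:psi:res}, $\Psi(\R_\X^\bullet,x,t)$ is a Laurent polynomial. Lemma~\ref{lem:res} thus gives $\Psi(\E_k^\bullet,x,t)\equiv(-1)^k\Psi(\R_\X^\bullet,x,t)$, and \eqref{eq:res} follows from \eqref{eq:main}. Finally, $m_r(Y)=0$ for $r<k$, and
\begin{equation}\label{eq:delta}
\delta(Y)=\sum_{r>k}(-1)^{c(Y)-r-1}m_r(Y).
\end{equation}
So \eqref{eq:hall} reads $\mu(V,Y)=-(-1)^{c(Y)-k}m_k(Y)+\delta(Y)$. Multiplying by $t^{\dim Y}$, summing over $L^+$ and using \eqref{eq:res} at $x=1$, we get \eqref{eq:defect}.\qed

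\subsection{Characterization of the arrangements satisfying the formula}

The following corollary answers the question asked at the end of \cite{Pol}.

\begin{cor}\label{cor:char}
An equidimensional arrangement $\X$ satisfies \eqref{eq:ST} if and only if
$$\sum_{Y\in L^+,\ \dim Y=i}\delta(Y)=0\qquad\text{for every }i.$$
Moreover, the following conditions are equivalent:
\begin{enumerate}[a)]
\item $\Psi(\R^\bullet_{\X_Y},1,1)=1$ for all $Y\in L^+$;
\item $\delta(Y)=0$ for all $Y\in L^+$;
\item $\X_Y$ satisfies \eqref{eq:ST} for all $Y\in L^+$.
\end{enumerate}
\end{cor}

\begin{proof}
The first assertion restates \eqref{eq:defect}. Applying \eqref{eq:defect} to $\X_Y$ shows that b) implies c), and c) implies a) because $\chi(\X_Y,1)=0$. At $t=1$, formula \eqref{eq:defect} for $\X_Y$ becomes
$$\Psi(\R^\bullet_{\X_Y},1,1)=1+\sum_{V<Z\leqslant Y}\delta(Z).$$
Hence a) implies b), by induction on $Y$.
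\end{proof}

\subsection{Betti numbers of the complement}\label{sub:betti}

Let $\pi(V\setminus\X,z)=\sum_i\dim H^i(V\setminus\X;\C)\,z^i$.

\begin{cor}\label{cor:betti}
For every subspace arrangement,
\begin{align*}
\pi(V\setminus\X,z)&=1+(-z)^\ell\sum_{r\geqslant1}z^{r-1}\,\Psi(\E_r^\bullet,1,-1/z),\\
\chi(\X,t)&=t^\ell-\sum_{r\geqslant1}(-1)^r\,\Psi(\E_r^\bullet,1,t).
\end{align*}
If the members of $\X$ are defined over $\mathbb R$, then $\dim\wt H^{r-1}(\mathbb R^\ell\setminus\X;\C)=(-1)^\ell\,\Psi(\E_r^\bullet,1,-1)$.
\end{cor}

\begin{proof}
By \eqref{eq:main},
\begin{equation}\label{eq:z}
(-z)^\ell z^{r-1}\,\Psi(\E_r^\bullet,1,-1/z)=\sum_{Y\in L^+}m_r(Y)\,z^{c(Y)+r-1}.
\end{equation}
The two statements on cohomology now follow from theorem~\ref{theo:known}\,a). The formula for $\chi$ follows from \eqref{eq:main} and \eqref{eq:hall}.
\end{proof}

We can also say exactly when the multi-residues alone give the Poincar\'e polynomial, as they do for hyperplanes.

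\begin{cor}\label{cor:cm}
Let $\X$ be equidimensional of codimension $k$. Coefficient by coefficient,
$$\pi(V\setminus\X,z)\ \geqslant\ 1+(-1)^{\ell-k}z^{\ell+k-1}\,\Psi(\R_\X^\bullet,1,-1/z),$$
with equality if and only if $H^r_{\I_\X}(S)=0$ for all $r\neq k$. In that case $\X_Y$ satisfies \eqref{eq:ST} for all $Y\in L^+$. Equality holds if $\co_\X$ is Cohen-Macaulay, and also if $\X$ is a set-theoretic complete intersection.
\end{cor}

\begin{proof}
The difference between the two sides is the sum over $r\neq k$ of the polynomials \eqref{eq:z}. Its coefficients are nonnegative, and it vanishes if and only if $m_r(Y)=0$ for all $Y$ and all $r\neq k$. By theorem~\ref{theo:known}\,b), this means that $H^r_{\I_\X}(S)=0$ for $r\neq k$. In that case all the $\delta(Y)$ vanish by \eqref{eq:delta}, and corollary~\ref{cor:char} applies.

If $\X$ is the zero set of $k$ polynomials, the \v Cech complex shows that $H^r_{\I_\X}(S)=0$ for $r>k$; the vanishing for $r<k$ always holds. If $\co_\X$ is Cohen-Macaulay, then $\Ext^r_S(\co_\X,S)=0$ for $r\neq k$. Proposition~\ref{prop:filtration} with $p=0$ then gives $W_{Y,0}^{c(Y)-r,0}=0$, that is, $m_r(Y)=0$.
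\end{proof}

\begin{remar}
Hyperplane arrangements and line arrangements are Cohen-Macaulay. So corollary~\ref{cor:cm} contains the formula of Solomon and Terao over $\C$ and Pol's result for lines \cite[Corollary 5.1]{Pol}. Neither was used in the proof.
\end{remar}

\section{Examples}\label{sec:ex}

In this section we take $A=\wt\Omega$.

\subsection{Line arrangements}\label{sub:lines}

Let $\X$ consist of $s\geqslant2$ lines, and let $H(w)$ be the Hilbert function of $\co_\X$. Each line contributes $t$ to \eqref{eq:psi:res}. For the origin, $W_0^{1,b}$ is the cokernel of $\wt\Omega^b_\X\to\bigoplus_i\Omega^b[\X_i]$, so $\dim W^{1,0}_{0,w}=s-H(w)$.

In positive weight, $\iota:\wt\Omega^1\to\wt\Omega^0$ is bijective for every line arrangement. Indeed it is surjective on $V$ and injective on each line. Hence $W^{1,1}_{0,w}\simeq W^{1,0}_{0,w}$ for $w>0$, and
$$\Psi(\R_\X^\bullet,x,t)=st+(s-1)v+(1+v)\sum_{w\geqslant1}(s-H(w))\,x^{-w}.$$

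\begin{remar}\label{rem:optimal}
Three coplanar lines and three independent lines in $\C^3$ have the same lattice, with the same dimensions. Their $\Psi$-functions differ by $(1+v)x^{-1}=-x^{-2}(x-1)(t-1)$. So an ideal of $\Z[x,x^{-1},t]$ modulo which $\Psi(\R_\X^\bullet,x,t)$ is combinatorial must contain $(x-1)(t-1)$, and the congruence \eqref{eq:res} is best possible. Also, $s$ coplanar lines attain the degree bound of proposition~\ref{prop:psi:res}.
\end{remar}

\subsection{Arrangements of higher dimension}

Note that $\delta(Y)=0$ if $c(Y)\leqslant k+1$, and that $\delta(Y)=\beta_0(Y)$ if $c(Y)=k+2$.

\begin{ex}\label{ex:planes}
Let $\X$ be an arrangement of planes whose image in $\mathbb P(V)$ has $n$ connected components. Only the origin can contribute to the last sum in \eqref{eq:defect}. If the origin is a flat, then $(V,0)$ is the incidence graph of the planes and lines of $L$, which has $n$ components. If it is not a flat, then $n=1$. In both cases
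$$\chi(\X,t)=t^\ell-\Psi(\R_\X^\bullet,1,t)+n-1 .$$
Thus \eqref{eq:ST} holds exactly when the projectivization of $\X$ is connected. For two transverse planes in $\C^4$ we find $\Psi(\R_\X^\bullet,1,t)=2t^2$, in agreement with the computation in \cite[\S5.2]{Pol}.
\end{ex}

\begin{ex}
Let $\Delta$ be a combinatorial triangulation, on the vertices $1,\ldots,\ell$, of a closed manifold $M$ of positive dimension. Let $\X$ consist of the coordinate subspaces $\C^F$, where $F$ runs over the facets. Then $L^+$ consists of the $\C^F$ for all faces $F$, the empty one included, and the order complex of $(V,\C^F)$ is the barycentric subdivision of the link of $F$. For $F\neq\emptyset$ this link is a sphere of dimension $c(\C^F)-k-1$, so $\delta(\C^F)=0$. Therefore
$$\chi(\X,t)=t^\ell-\Psi(\R_\X^\bullet,1,t)+\sum_{j<\dim M}(-1)^j\dim\wt H^j(M;\C).$$
For a connected orientable surface of genus $g$, the last sum is $-2g$. So connectedness in codimension one does not imply \eqref{eq:ST}. For $M=S^1\times S^2$ the sum is $-1+1=0$. In this case all the $\X_Y$ satisfy \eqref{eq:ST}, although $m_{k+1}(0)=1$. So the conditions of corollary~\ref{cor:char} are strictly weaker than equality in corollary~\ref{cor:cm}.
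\end{ex}

\begin{ex}
For $2\leqslant k<\ell$, let $\X$ consist of the subspaces of $\C^\ell$ on which some $k+1$ coordinates are equal. It has codimension $k$. Its flats correspond to the partitions of $\{1,\ldots,\ell\}$ whose nontrivial blocks have at least $k+1$ elements. We claim that \eqref{eq:ST} holds if and only if $\ell\leqslant2k+1$.

Suppose that $Y$ has a single nontrivial block, of size $n\leqslant2k+1$. Taking complements in this block identifies $(V,Y)$ with the poset of nonempty faces of the $(n-k-2)$-skeleton of a simplex. Its reduced cohomology is concentrated in degree $n-k-2=c(Y)-k-1$, so $\delta(Y)=0$. If $\ell\leqslant2k+1$, this covers all of $L^+$. If $\ell\geqslant2k+2$, the remaining flats of codimension $2k$ are those with two blocks of size $k+1$. For each of them $(V,Y)$ consists of two incomparable points, so $\delta(Y)=1$. The claim follows from corollary~\ref{cor:char}.
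\end{ex}

\subsection{Positive characteristic}

The formula of Solomon and Terao for hyperplanes holds over any field, and one may ask whether theorem~\ref{theo:res} does too. Let $\K$ be an algebraically closed field. For an equidimensional arrangement over $\K$, define $\R_\X^q=\E_k^{q+k}(-k)$, and compute the $\beta_j(Y)$ with coefficients in $\K$. Subsection~\ref{sub:forms} and section~\ref{sec:psi} remain valid, except that lemma~\ref{lem:weights}\,b) requires $w\neq0$ in $\K$. By proposition~\ref{prop:psi:res}, only the weights $w\leqslant s-1$ occur in \eqref{eq:psi:res}. The proof of theorem~\ref{theo:res} therefore gives:

\begin{prop}
Theorem~\ref{theo:res} and corollary~\ref{cor:char} hold for equidimensional arrangements of $s$ subspaces over $\K$ if the characteristic of $\K$ is zero or at least $s$.
\end{prop}

Some restriction on the characteristic is necessary, as a comparison of the next statement with example~\ref{ex:planes} shows.

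\begin{prop}
If $\K$ has characteristic $2$, there is an arrangement of $15$ planes over $\K$ whose projectivization is connected and for which $\Psi(\R_\X^\bullet,1,1)\geqslant2$. It satisfies neither \eqref{eq:ST} nor \eqref{eq:res}.
\end{prop}

\begin{proof}
Let $G$ be the Petersen graph. Its vertices are the ten edges of the complete graph $K_5$, and two of them are adjacent when they are disjoint. Let $B\subseteq\mathbb F_2^{10}$ be spanned by the closed neighbourhoods of the vertices of $G$. Put $V=(\mathbb F_2^{10}/B)\otimes\K$, and let $e_i\in V$ be the class of the vertex $i$. By construction,
\begin{equation}\label{eq:petersen}
\sum_{j\text{ adjacent to }i}e_j=e_i .
\end{equation}

A closed neighbourhood is the complement of a cut of $K_5$, so each element of $B$ is a cut or the complement of a cut. Cuts have $0$, $4$ or $6$ edges. Hence a nonzero element of $B$ of size at most $4$ has size exactly $4$, and it is a star of $K_5$ or a closed neighbourhood. Neither is the vertex set of two disjoint edges of $G$. So any three of the $e_i$ are independent, and so are the four ends of two disjoint edges.

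Let $\X$ consist of the planes $\X_{ij}=\langle e_i,e_j\rangle$, one for each edge of $G$. By the above, $L^+$ consists of these $15$ planes, the $10$ lines $Y_i=\langle e_i\rangle$ and the origin. The order complex of $(V,0)$ is the barycentric subdivision of $G$.

We evaluate \eqref{eq:psi:res} at $x=t=1$. The weight $0$ contributes $15-10\cdot2+6=1$, which is the value predicted by both \eqref{eq:ST} and \eqref{eq:res}. In positive weight the planes contribute nothing. The lines contribute $0$, because $\iota$ is bijective for their transversal line arrangements, as in subsection~\ref{sub:lines}.

For the origin, $K_0^{2,b}=\bigoplus_{(i,j)}\Omega^b[\X_{ij}]$, where $(i,j)$ runs over the ordered pairs of adjacent vertices. An element $g\in K_0^{1,b}$ consists of forms $g_i\in A^b(Y_i)$ for the vertices and $g_{ij}=g_{ji}\in\Omega^b[\X_{ij}]$ for the edges. We have
$$(\partial g)_{(i,j)}=g_i|_{\X_{ij}}-g_{ij},$$
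and $W_0^{2,b}$ is the cokernel of this map. In weight $w>0$, the complex $(K_0^{2,\bullet},\iota)$ is exact, being a sum of Koszul complexes, and $\iota:K_0^{1,1}\to K_0^{1,0}$ is onto. A diagram chase shows that
$$W^{2,2}_{0,w}\xrightarrow{\iota}W^{2,1}_{0,w}\xrightarrow{\iota}W^{2,0}_{0,w}\to0$$
is exact. Therefore
$$\Psi(\R_\X^\bullet,1,1)=1+\sum_{w>0}\dim\ker\big(\iota:W^{2,2}_{0,w}\to W^{2,1}_{0,w}\big).$$

It remains to find a nonzero element of this kernel for $w=2$. On $\X_{ij}$, let $y_i,y_j$ be the coordinates dual to $e_i,e_j$. Choose an oriented $5$-cycle $D$ in $G$. Define $\gamma\in K_0^{2,2}$ by $\gamma_{(i,j)}=\dd y_i\wedge\dd y_j$ if $i\to j$ is an oriented edge of $D$, and $\gamma_{(i,j)}=0$ otherwise.

Elements of weight $2$ in $K_0^{2,2}$ are families $\eta$ of constant $2$-forms, and we put $\tau(\eta)=\sum_{(i,j)}\eta_{(i,j)}(e_i,e_j)$. This linear form vanishes on every $\partial g$ of weight $2$: the terms coming from $g_{ij}$ cancel by antisymmetry, and those coming from $g_i$ add up to zero by \eqref{eq:petersen}. Since $\tau(\gamma)=5\neq0$, the class of $\gamma$ in $W^{2,2}_{0,2}$ is nonzero.

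Let $i$ be a vertex of $D$, with neighbours $j,j'$ along $D$ and third neighbour $j''$. Choose linear forms $\kappa$ and $\lambda$ on $V$ taking the values $(1,0,0)$ and $(0,1,1)$ on $(e_i,e_j,e_{j'})$. By \eqref{eq:petersen}, $\lambda(e_{j''})=0$, since the characteristic is $2$. So $g_i=\kappa\,\dd\lambda$ restricts to $y_i\dd y_j$ on $\X_{ij}$, to $y_i\dd y_{j'}$ on $\X_{ij'}$, and to $0$ on $\X_{ij''}$. Put $g_{ij}=y_j\dd y_i$ for each oriented edge $i\to j$ of $D$, and let all other components of $g$ be zero. Then $\partial g=\iota\gamma$, so the class of $\gamma$ lies in the kernel.
\end{proof}

\end{document}
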